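\documentclass[10pt,oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,right=2.5cm,left=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\introname}{}
\newtheorem*{introinner}{\introname}
\newenvironment{introresult}[1]{\renewcommand{\introname}{#1}\begin{introinner}}{\end{introinner}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
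\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rint}[1]{\mathcal{O}_{#1}}
\newcommand{\unit}[1]{\mathcal{O}_{#1}^\times}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

\title{Class Number Quotients for Arithmetically Equivalent Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far apart the class numbers of two number fields of degree $n$ with the same zeta function can be. Their quotient is at most $n^{n/2}$, and for infinitely many $n$ it can be as large as $(n/(15\log n))^{n/2}$. The examples come from metacyclic extensions in which we control the Tate cohomology of the units. As a corollary we obtain, for every odd prime $p$, such fields of degree $4p$ with distinct $p$-class numbers. This is within a factor $2$ of de Smit's lower bound, and it is optimal for solvable fields when $p$ is not a Mersenne prime.
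\end{abstract}
\maketitle

\section{Introduction}
Let $K$ and $K'$ be number fields with the same Dedekind zeta function. Such fields are called \emph{arithmetically equivalent}. They have the same degree, signature, normal closure and number of roots of unity (see \cite{Pe1}), so the analytic class number formula gives
\begin{equation}\label{eq:hR}
\frac{h_{K'}}{h_K}=\frac{R_K}{R_{K'}},
\end{equation}
where $h_M$ and $R_M$ denote the class number and the regulator of a number field $M$.

De Smit and Perlis \cite{dSP} discovered that this quotient need not be $1$. To measure the extent to which the zeta function determines the class number, Bosma and de Smit \cite{BdS} introduced the set
\[
\cS_n=\bigl\{h_{K'}/h_K : K,K'\text{ arithmetically equivalent of degree }n\bigr\}.
\]
This set is finite. They showed that for $n\leq 15$ each of its elements is, up to inversion, a prime power dividing $2^{14}\cdot3^6\cdot5^3$. Two questions arise for general $n$: how large can the elements of $\cS_n$ be, and how large must $n$ be for a given prime $p$ to occur in one of them?

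The known restrictions come from group theory. Perlis \cite{Pe2} controlled the quotient by determinants of maps between the permutation modules attached to $K$ and $K'$. De Smit \cite{dS2} proved that an odd prime $p$ can occur only if $n\geq 2p+2$, and he found examples of degree $8$ for $p=3$ by computation \cite{dS1}. It is harder to show that such restrictions are of the right size, because this requires information on the units of actual fields. Even the existence of an example for every $p$ is recorded as an old open problem by Bartel and Page \cite[\S1.2]{BP}, who solved its analogue for hyperbolic $3$-manifolds. We point out that mere existence can be deduced by applying Ozaki's theorem on $p$-class field towers \cite{Oz} (see also \cite{HMR}) to the $p$-groups of Sunada \cite[\S1, Example~3]{Su}. Fields obtained in this way have degree at least $p^3$ over an auxiliary base field. An auxiliary base field is also needed in the recent theorem of Kataoka and Ozaki \cite{KO}, which prescribes the Galois structure of units in $p$-extensions. We know of no earlier result giving the order of growth of $\max\cS_n$, or giving examples of degree linear in $p$.

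Our main result answers the first question.

\begin{introresult}{Theorem \ref{thm:size}}
For every $n$ we have $\max\cS_n\leq n^{n/2}$, and for infinitely many $n$ we have
\[
\max\cS_n\geq\Bigl(\frac{n}{15\log n}\Bigr)^{n/2}.
\]
In particular $\displaystyle\limsup_{n\to\infty}\frac{\log\max\cS_n}{n\log n}=\frac12$.
\end{introresult}

The upper bound is a short argument with Perlis's determinants. The lower bound rests on the following construction, in which the quotient is computed exactly.

\begin{introresult}{Theorem \ref{thm:main}}
Let $p$ be an odd prime and let $m\geq2$ be a divisor of $p-1$. There are infinitely many pairs $K,K'$ of totally real arithmetically equivalent fields of degree $2mp$, with solvable normal closure, such that
\[
\frac{h_{K'}}{h_K}=p^{(p-1)(m-1)}.
\]
\end{introresult}

The case $m=2$ bears on the second question. Write $d(p)$ for the least degree of two arithmetically equivalent fields with distinct $p$-class numbers, and $d_{\mathrm{sol}}(p)$ for the least such degree when the normal closure is required to be solvable.

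\begin{introresult}{Corollary \ref{cor:degree}}
For every odd prime $p$ we have $2p+2\leq d(p)\leq d_{\mathrm{sol}}(p)\leq 4p$. If $p+1$ is not a power of $2$, then $d_{\mathrm{sol}}(p)=4p$.
\end{introresult}

The first inequality is de Smit's. We do not decide whether it is an equality for every $p$.

The fields of Theorem \ref{thm:main} lie in a cyclic extension $L$ of degree $p$ of a fixed abelian extension $F$ of $\Q(\sqrt2)$. Solvable groups giving arithmetically equivalent fields in these degrees are known from the work of de Smit and Lenstra \cite{dSL}, and the difficulty is arithmetic. We read the class number quotient from the eigenspaces of a Tate cohomology group of $\unit{L}$. This technique was used by Jaulent \cite{Ja} for metacyclic extensions and by Caputo and Nuccio \cite{CN} for dihedral ones. The new step is to choose $L$ so that this cohomology group is as large as possible and has a prescribed action of the complement. For this we must kill a Selmer group whose coefficient module varies with $L$, and the Chebotarev density theorem alone does not control the interaction of a new ramified prime with itself. We show that the Selmer group is cut out by polynomials of degree at most $p-2$ in the cocycle defining $L$, which is just small enough to allow an induction. The use of auxiliary primes to shrink a Selmer group is standard (see for instance \cite{MR}). The use of the Chevalley--Warning theorem to cancel unwanted terms is borrowed from the shrinking process in the proof of Shafarevich's theorem \cite[\S9.6]{NSW}.

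The paper is organized as follows. Section \ref{sec:prelim} collects the algebraic lemmas. In Section \ref{sec:units} we construct the fields $L$ and describe their units. Section \ref{sec:quotient} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:bounds} those of Theorem \ref{thm:size} and Corollary \ref{cor:degree}.

\section{Cohomological preliminaries}\label{sec:prelim}
Until the end of Section \ref{sec:quotient} we fix an odd prime $p$ and a divisor $m\geq2$ of $p-1$. We put $a=(p-1)/m$, and we let $C=\{u^a:u\in\F_p^\times\}$ be the subgroup of order $m$ of $\F_p^\times$. Let
\[
D=\mathrm{Aff}(\F_p)\times C,
\]
where $\mathrm{Aff}(\F_p)$ is the group of maps $x\mapsto ux+b$ with $u\in\F_p^\times$ and $b\in\F_p$. We write $\rho$ for $x\mapsto x+1$, $\sigma_u$ for $x\mapsto ux$, and $t_y$ for the central element of $D$ given by $y\in C$. We consider the subgroups
\[
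G=\langle\rho\rangle,\qquad H=\{\sigma_u:u\in\F_p^\times\},\qquad H'=\{\sigma_ut_{u^{-a}}:u\in\F_p^\times\}.
\]

\begin{notation}
We let $N_G$ and $I_G$ be the norm element and the augmentation ideal of $\Z[G]$. For a $D$-module $U$ we write $U[N_G]$ for the kernel of $N_G$, so that $\widehat H^{-1}(G,U)=U[N_G]/I_GU$. The character $\sigma_u\mapsto u$ of $H$ is denoted by $\omega$, and $X^\omega$ is the corresponding eigenspace of an $\F_p[H]$-module $X$. The Teichm\"uller lift of $u\in\F_p^\times$ is $\tilde u\in\Z_p^\times$. Finally $\zeta$ is a primitive $p$-th root of unity, and a module killed by $N_G$ is viewed as a $\Z[\zeta]$-module on which $\zeta$ acts as $\rho$.
\end{notation}

\begin{lemma}\label{lem:relation}
There is an isomorphism of $\Q[D]$-modules
\[
\Q[D/H]\oplus\Q[D/GH']\cong\Q[D/H']\oplus\Q[D/GH].
\]
\end{lemma}
\begin{proof}
Let $g=(x\mapsto ux+b,\,y)\in D$. Both $D/H$ and $D/H'$ can be identified with $\F_p\times C$. On the first factor $g$ acts by $x\mapsto ux+b$. On the second it acts as multiplication by $y$ and by $yu^a$, respectively. These second factors are $D/GH$ and $D/GH'$.

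Let $f(g)$ be the number of fixed points of $g$ on $\F_p$. The character of $\Q[D/H]-\Q[D/GH]$ at $g$ is $m(f(g)-1)$ if $y=1$, and $0$ otherwise. The same holds for $H'$, with $y$ replaced by $yu^a$. The two values agree when $u=1$, and both vanish when $u\neq1$, because then $f(g)=1$.
\end{proof}

We compare $H$-invariants and $H'$-invariants by means of the Gauss sum
\[
\gamma=\sum_{x\in\F_p^\times}\rho^x\,t_{x^a}\in\Z[D].
\]
It satisfies
\begin{equation}\label{eq:intertwine}
\sigma_u\gamma=\gamma\,\sigma_ut_{u^{-a}}\qquad\text{for all }u\in\F_p^\times,
\end{equation}
so that $\gamma V^{H'}\subseteq V^H$ for every $D$-module $V$. Let $\bar\gamma$ be the image of $\gamma$ under $g\mapsto g^{-1}$, and put $\varepsilon=\frac1m\sum_{y\in C}t_y$. A non-trivial character of $C$ sends $\gamma$ to a classical Gauss sum, of absolute value $\sqrt p$, and the trivial character sends it to $-1$. Therefore
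\begin{equation}\label{eq:gauss}
\bar\gamma\gamma=\varepsilon+p(1-\varepsilon)\qquad\text{in }\Q(\zeta)[C].
\end{equation}

\begin{proposition}\label{prop:gamma}
Let $V$ be a $D$-module which is free of finite rank over $\Z$ and killed by $N_G$. Suppose that $H$ acts on $V/I_GV$ through $\omega$. Then $\gamma\colon V^{H'}\to V^H$ is bijective.
\end{proposition}
\begin{proof}
It suffices to check this after tensoring with $\Z[1/p]$ and with $\Z_p$. By \eqref{eq:gauss}, the inverse of $\gamma$ is $p^{-1}\bar\gamma\,(1+(p-1)\varepsilon)$. This lies in $\Z[1/p][\zeta][C]$, since $m$ divides $p-1$. Together with \eqref{eq:intertwine}, this settles the first case.

Put $V_p=V\otimes\Z_p$, and let $\pi$ be a uniformizer of $\Z_p[\zeta]$ with $\pi^{p-1}=-p$. Then $\sigma_u(\pi)=\tilde u\pi$ and $\Z_p[\zeta]=\bigoplus_{j=0}^{p-2}\Z_p\pi^j$. Let $P\subseteq V_p$ be the eigenspace on which each $\sigma_u$ acts as $\tilde u$. By hypothesis $P$ maps onto $V_p/\pi V_p$, so Nakayama's lemma gives $V_p=\sum_{j=0}^{p-2}\pi^jP$. Write $P=\bigoplus_{i=1}^mP_i$, where $t_y$ acts on $P_i$ as $\tilde y^i$. On $\pi^jP_i$ the element $\sigma_u$ acts as $\tilde u^{j+1}$, and $\sigma_ut_{u^{-a}}$ acts as $\tilde u^{j+1-ai}$. Hence
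\[
V_p^H=\bigoplus_{i=1}^m\pi^{p-2}P_i\qquad\text{and}\qquad V_p^{H'}=\bigoplus_{i=1}^m\pi^{ai-1}P_i.
\]
On $\Z_p[\zeta]P_i$ the element $\gamma$ acts as $g_i=\sum_{x\in\F_p^\times}\zeta^x\tilde x^{ai}$. As $\sigma_u(g_i)=\tilde u^{-ai}g_i$, we have $g_i\in\Z_p\pi^{p-1-ai}$. Moreover $g_m=-1$ and $g_ig_{m-i}=\pm p$ for $0<i<m$. This forces $g_i\in\Z_p^\times\pi^{p-1-ai}$ for all $i$, and so $\gamma V_p^{H'}=V_p^H$. Injectivity is clear, because $V_p$ is torsion-free and the $g_i$ are non-zero.
\end{proof}

We shall verify the hypothesis of Proposition \ref{prop:gamma} through the next lemma. Note that $pV\subseteq I_GV$ whenever $N_GV=0$.

\begin{lemma}\label{lem:split}
Let $U$ be a finitely generated $D$-module such that $V=U[N_G]$ is torsion-free. Suppose that the natural map
\[
(V/pV)^\omega\longrightarrow\widehat H^{-1}(G,U)
\]
is injective. Then $U=U^G\oplus V$, and $H$ acts on $V/I_GV$ through $\omega$.
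\end{lemma}
\begin{proof}
With $\pi$ as above, the filtration of $V/pV$ by powers of $\pi$ has graded pieces $(V/I_GV)\otimes\omega^j$ for $0\leq j\leq p-2$. Every character of $H$ occurs once among the $\omega^j$. Hence $(V/pV)^\omega$ and $V/I_GV$ have the same dimension. The map in the statement is the composite
\[
(V/pV)^\omega\longrightarrow V/I_GV\longrightarrow V/I_GU,
\]
so the first arrow is bijective and the second is injective. The former fact says that $H$ acts on $V/I_GV$ through $\omega$. The latter says that $(\rho-1)U=(\rho-1)V$, that is, $U=U^G+V$. Finally $U^G\cap V$ is killed by $p$, so it is zero.
\end{proof}

We now turn to the modules which will serve as coefficients for Selmer groups. Let $\Gamma$ be a profinite group and let $\omega,\kappa\colon\Gamma\to\F_p^\times$ be continuous characters. (In the application, this $\omega$ will induce the character $\omega$ of $H$.) All cochains are continuous. Let $B$ be the $\F_p$-vector space with basis $b_1,\dots,b_{p-1}$, and set
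\[
g\,b_i=\kappa(g)\omega(g)^{-i}b_i\quad(g\in\Gamma),\qquad Tb_i=b_{i-1},\quad b_0=0.
\]
Then $gT=\omega(g)Tg$ and $T^{p-1}=0$. In particular $\exp(xT)$ is defined for $x\in\F_p$, and it is multiplicative in $x$. For a cocycle $c\in Z^1(\Gamma,\F_p(\omega))$, let $B_c$ be the space $B$ with the action
\[
g\star b=\exp(-c(g)T)\,g\,b.
\]
The cochain groups $C^j(\Gamma,B)$ do not depend on $c$, and they are graded by the index $i$. We write $\partial_c\colon C^1(\Gamma,B)\to C^2(\Gamma,B)$ for the coboundary operator of $B_c$.

We call a function of $c$, with values in an $\F_p$-vector space, \emph{polynomial of degree at most $r$} if it is a finite sum of functions $\beta(c,\dots,c)$, with $\beta$ multilinear in at most $r$ variables.

\begin{lemma}\label{lem:poly}
Let $\cC$ be a graded subspace of $C^1(\Gamma,B)$, and put $Z(c)=\cC\cap\ker\partial_c$. There are injective linear maps $\Phi_c\colon Z(0)\to\cC$ with the following properties.
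\begin{enumerate}[label=\alph*)]
\item The image of $\Phi_c$ contains $Z(c)$.
\item For all $y\in Z(0)$, $g\in\Gamma$ and $\lambda\in\F_p$, the functions
\[
c\longmapsto\partial_c\Phi_cy\qquad\text{and}\qquad c\longmapsto\exp(\lambda c(g)T)\,(\Phi_cy)(g)
\]
are polynomial of degree at most $p-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\partial_c=\partial_0+\delta_c$, so that
\[
(\delta_cz)(g,h)=\sum_{j=1}^{p-2}\frac{(-c(g))^j}{j!}\,T^jg\,z(h).
\]
The operator $\partial_0$ preserves the grading. Choose a graded complement of $Z(0)$ in $\cC$. Since $\partial_0$ is injective on it, there is a linear map $s\colon C^2(\Gamma,B)\to\cC$ which preserves the grading and is such that $1-s\partial_0$ projects $\cC$ onto $Z(0)$. The endomorphism $s\delta_c$ of $\cC$ lowers the index, so it is nilpotent. We let $\Phi_c$ be the restriction to $Z(0)$ of
\[
(1+s\delta_c)^{-1}=\sum_{j\geq0}(-s\delta_c)^j.
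\]
If $z\in Z(c)$, then $(1+s\delta_c)z=z-s\partial_0z$ lies in $Z(0)$, which proves a). When the two functions in b) are expanded, each occurrence of $c$ comes with one factor $T$, and all the other operators preserve the grading. As the index ranges from $1$ to $p-1$, the terms with more than $p-2$ occurrences of $c$ vanish.
\end{proof}

\begin{lemma}\label{lem:CW}
Let $f_1,\dots,f_r$ be polynomials of degree at most $p-2$ on a finite-dimensional $\F_p$-vector space $W$, with $\dim W>p^2r$. There is a non-zero $w\in W$ such that $f_j(tw)=f_j(0)$ for all $j$ and all $t\in\F_p$.
\end{lemma}
\begin{proof}
Consider the homogeneous components of positive degree of the $f_j$. Their degrees add up to less than $\dim W$, so by the Chevalley--Warning theorem they have a common non-trivial zero.
\end{proof}

\section{Galois structure of units}\label{sec:units}
Put $k=\Q(\sqrt2)$. For a field $M$ we write $G_M$ for its absolute Galois group, and we let $\kappa\colon G_k\to\F_p^\times$ be the cyclotomic character. We begin by choosing the abelian extension of $k$ which will remain fixed.

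\begin{lemma}\label{lem:characters}
There are continuous characters $\theta\colon G_k\to C$ and $\omega\colon G_k\to\F_p^\times$, trivial on all complex conjugations, such that
\begin{enumerate}[label=\alph*)]
\item the map $(\theta,\omega,\kappa)\colon G_k\to C\times\F_p^\times\times\F_p^\times$ is surjective;
\item the fixed fields $E$ of $\ker\theta$ and $E'$ of $\ker(\theta\omega^a)$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell\neq p$ be a prime which splits completely in the number field generated over $k$ by all the $(p-1)$-th roots of all the units of $k$. Let $\mathfrak l\neq\mathfrak l'$ be the primes of $k$ above $\ell$. Since $h_k=1$, the ray class group of $k$ modulo $\mathfrak l$ is the quotient of $\F_\ell^\times$ by the image of $\unit{k}$. By the choice of $\ell$, it is cyclic of order divisible by $p-1$. We obtain a surjective character $\psi\colon G_k\to\F_p^\times$ which is totally ramified at $\mathfrak l$ and unramified at all other places, finite or infinite.

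Let $\psi'$ be the conjugate of $\psi$ under $\Gal(k/\Q)$. The inertia groups at $\mathfrak l$, at $\mathfrak l'$ and at a prime above $p$ show that $(\psi,\psi',\kappa)$ maps onto $(\F_p^\times)^3$. Put $\theta=\psi^a$ and $\omega=\psi'/\psi$. Then a) holds, and b) holds because $\theta\omega^a=(\psi')^a$ is the conjugate of $\theta$.
\end{proof}

\begin{notation}
Let $F$ be the fixed field of $\ker\theta\cap\ker\omega$. It is totally real, and $\Delta=\Gal(F/k)$ has order prime to $p$. Let $\Sigma$ be the set of primes of $k$ which divide $p$ or ramify in $F$. An element $\varphi\in G_k$ is \emph{special} if $\theta(\varphi)=1$ and if $\omega(\varphi)$ and $\kappa(\varphi)$ are equal and generate $\F_p^\times$. A prime of $k$ outside $\Sigma$ is \emph{special} if its Frobenius elements are special. There are infinitely many such primes, by Lemma \ref{lem:characters} and the Chebotarev density theorem. They split completely in $E$, and the primes of $E$ above them are also called special.

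The restriction to $G_F$ of a cocycle $c\in Z^1(G_k,\F_p(\omega))$ is a homomorphism. We let $L_c$ be the fixed field of its kernel, and $S(c)$ the set of primes of $k$ above which $L_c/F$ is ramified. We say that $c$ is \emph{admissible} if $S(c)$ is non-empty and consists of special primes. In that case $L_c/F$ is cyclic of degree $p$, the field $L_c$ is totally real, and
\begin{equation}\label{eq:D}
g\longmapsto\bigl(x\mapsto\omega(g)x+c(g),\ \theta(g)\bigr)
\end{equation}
identifies $\Gal(L_c/k)$ with $D$. The fixed fields of $G$, $GH$ and $GH'$ are then $F$, $E$ and $E'$.
\end{notation}

\begin{lemma}\label{lem:many}
There is a constant $N_0$, depending only on $F$, with the following property. For every finite set $Q$ of special primes of $k$, there is a finite-dimensional subspace $W\subseteq Z^1(G_k,\F_p(\omega))$ with $\dim W\geq|Q|-N_0$, such that $\emptyset\neq S(w)\subseteq Q$ for every non-zero $w\in W$.
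\end{lemma}
\begin{proof}
For a finite $\Delta$-module $X$, let $r(X)$ be the multiplicity of $\omega$ in $X/pX$. This is the $p$-rank of an eigenspace of $X\otimes\Z_p$, so it cannot increase on passing to a submodule.

If $\fq$ is special, then $(\rint{F}/\fq\rint{F})^\times\otimes\F_p$ is induced from the character of the decomposition group which sends Frobenius to the norm of $\fq$ modulo $p$. This character is the restriction of $\omega$, so the induced module contains $\omega$. Let $\mathfrak m$ be the product of the primes in $Q$. The ray class group $Cl_{F,\mathfrak m}$ contains the cokernel of $\unit{F}\to(\rint{F}/\mathfrak m\rint{F})^\times$, whence $r(Cl_{F,\mathfrak m})\geq|Q|-[F:\Q]$.

Choose a complement of $\Hom_\Delta(Cl_F,\F_p(\omega))$ in $\Hom_\Delta(Cl_{F,\mathfrak m},\F_p(\omega))$. By class field theory its elements are characters of $G_F$ which are unramified outside $Q$, and each non-zero one is ramified somewhere. Since $p\nmid|\Delta|$, restriction maps $Z^1(G_k,\F_p(\omega))$ onto $\Hom_\Delta(G_F,\F_p(\omega))$. We take for $W$ a linear lift of the complement, and we put $N_0=[F:\Q]+r(Cl_F)$.
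\end{proof}

We apply the construction of Section \ref{sec:prelim} to $\Gamma=G_E$ and to the restrictions of $\omega$, $\kappa$ and $c$. For an admissible $c$, let
\[
\Sel(c)\subseteq H^1(E,B_c)
\]
be the group of classes which are unramified at the finite primes not above $\Sigma\cup S(c)$, and locally trivial at all the primes above $S(c)$. No condition is imposed above $\Sigma$.

We need to express local triviality by an equation. Let $\varphi\in\Gamma$ be special, and put $q=\omega(\varphi)$ and $u=c(\varphi)/(1-q)$. Then $\varphi b_i=q^{1-i}b_i$, so $(\varphi-1)B$ is spanned by $b_2,\dots,b_{p-1}$. Furthermore $\varphi$ acts on $B_c$ as $\exp(-uT)\,\varphi\exp(uT)$. For a cochain $z\in C^1(\Gamma,B)$, set
\[
\ev_\varphi(c,z)=\text{the coefficient of $b_1$ in }\exp(uT)\,z(\varphi).
\]
It follows that
\begin{equation}\label{eq:ev}
\ev_\varphi(c,z)=0\iff z(\varphi)=b-\varphi\star b\ \text{ for some }b\in B.
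\end{equation}
For every finite prime $\fP$ of $E$ we fix a decomposition group in $\Gamma$, with inertia subgroup $I_\fP$, and a Frobenius element $\varphi_\fP$ in it. When $\fP$ is special we write $\ev_\fP$ for $\ev_{\varphi_\fP}$.

\begin{lemma}\label{lem:cheb}
Let $c$ be admissible, and let $z\in Z^1(\Gamma,B_c)$ be a cocycle which is not a coboundary. Then $\ev_\fP(c,z)\neq0$ for infinitely many special primes $\fP$ of $E$.
\end{lemma}
\begin{proof}
Put $\Omega=L_c(\mu_p)$, so that $G_\Omega$ acts trivially on $B_c$. As $L_c$ is totally real, complex conjugation is central in $\Gal(\Omega/E)$, and it acts on $B_c$ as $-1$. Hence $H^1(\Gal(\Omega/E),B_c)=0$, and $z(G_\Omega)$ is a non-zero submodule of $B_c$.

Since $[F(\mu_p):F]$ is prime to $p$, the cocycle $c$ does not vanish on $G_{F(\mu_p)}$. So some element of $\Gamma$ acts on $B_c$ as $\exp(T)$. This unipotent operator has a non-zero fixed vector in $z(G_\Omega)$, and its fixed space in $B$ is $\F_pb_1$. Thus $z(h)=b_1$ for some $h\in G_\Omega$.

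If $\varphi$ is special, then so is $h\varphi$. We have $c(h\varphi)=c(\varphi)$ and $z(h\varphi)=b_1+z(\varphi)$, and therefore
\[
\ev_{h\varphi}(c,z)=\ev_\varphi(c,z)+1.
\]
So there is a special $\varphi$ with $\ev_\varphi(c,z)\neq0$. By \eqref{eq:ev}, this means that the affine map $b\mapsto\varphi\star b+z(\varphi)$ has no fixed point. These affine maps define a continuous action of $\Gamma$ on $B$. Hence the property of being special and having no fixed point depends only on the conjugacy class of $\varphi$ in a finite quotient of $\Gamma$. By the Chebotarev density theorem, infinitely many primes $\fP$ of $E$ of degree one have Frobenius in this class. All but finitely many of them are special and satisfy $\ev_\fP(c,z)\neq0$.
\end{proof}

The next proposition is the heart of the construction.

\begin{proposition}\label{prop:selmer}
For every finite set $S_0$ of primes of $k$, there is an admissible cocycle $c$ such that $S(c)\not\subseteq S_0$ and $\Sel(c)=0$.
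\end{proposition}
\begin{proof}
Write a cochain as $z=\sum_iz_ib_i$. Let $\cC\subseteq C^1(\Gamma,B)$ be the graded subspace defined by the following conditions, which do not involve $c$:
\begin{enumerate}[label=(\roman*)]
\item $z$ vanishes on $I_\fP$ for every $\fP$ which is neither special nor above $\Sigma$;
\item $z_{p-1}$ vanishes on $I_\fP$ for every special $\fP$.
\end{enumerate}
Let $Z(c)$ and $\Phi_c$ be as in Lemma \ref{lem:poly}.

We first check that $Z(0)$ is finite-dimensional. Let $z\in Z(0)$, let $\fP$ be special, and put $q=\kappa(\varphi_\fP)$. The restriction of $z_i$ to $I_\fP$ is a homomorphism, and it factors through tame inertia. Conjugating by $\varphi_\fP$ gives $q\,z_i=q^{1-i}z_i$ on $I_\fP$. As $q$ generates $\F_p^\times$, the function $z_i$ vanishes on $I_\fP$ for $i<p-1$, and it does so for $i=p-1$ by (ii). Thus $z$ is unramified outside $\Sigma$, and there are only finitely many such cocycles.

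For an admissible $c$, define
\[
Y(c)=\bigl\{y\in Z(0):\ \partial_c\Phi_cy=0\ \text{ and }\ \ev_\fP(c,\Phi_cy)=0\text{ for all }\fP\text{ above }S(c)\bigr\}.
\]
We claim that every cocycle $z$ representing a class of $\Sel(c)$ lies in $\Phi_cY(c)$. If $\fP$ is not above $\Sigma\cup S(c)$, then $I_\fP$ acts trivially on $B_c$ and the class is unramified, so $z$ vanishes on $I_\fP$. If $\fP$ is above $S(c)$, then $z$ is a coboundary on the decomposition group. Hence $z(I_\fP)\subseteq TB$, which gives (ii), and $\ev_\fP(c,z)=0$ by \eqref{eq:ev}. So $z\in Z(c)$, and the claim follows from Lemma \ref{lem:poly}~a).

By Lemma \ref{lem:many} there are admissible cocycles $c$ with $S(c)\not\subseteq S_0$. Among them choose $c_0$ with $\dim Y(c_0)$ minimal, and suppose that $\Sel(c_0)\neq0$. By the claim, there is $y_0\in Y(c_0)$ such that the cocycle $\Phi_{c_0}y_0$ is not a coboundary. We shall find an admissible $c$ with $S(c)\supseteq S(c_0)$ and $Y(c)\subsetneq Y(c_0)$, which is a contradiction.

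Since $Z(0)$ is finite-dimensional, there are finitely many linear forms $\lambda$ on $C^2(\Gamma,B)$ whose common kernel meets $\partial_{c_0}\Phi_{c_0}Z(0)$ trivially. Let $f_1,\dots,f_r$ be the list consisting of the functions
\[
(c,y)\longmapsto\lambda(\partial_c\Phi_cy)\qquad\text{and}\qquad(c,y)\longmapsto\ev_\fP(c,\Phi_cy),
\]
where $\lambda$ runs through these forms and $\fP$ through the primes above $S(c_0)$. Each $f_j$ is linear in $y$. By Lemma \ref{lem:poly}~b), it is polynomial of degree at most $p-2$ in $c$. By construction,
\begin{equation}\label{eq:cutout}
Y(c_0)=\bigcap_j\ker f_j(c_0,\cdot),\qquad\text{and}\qquad Y(c)\subseteq\bigcap_j\ker f_j(c,\cdot)
\end{equation}
for every admissible $c$ with $S(c)\supseteq S(c_0)$.

By Lemma \ref{lem:cheb} we can choose a finite set $Q$ of special primes of $k$, disjoint from $S(c_0)$ and with
\[
|Q|>N_0+p^2r\dim Z(0),
\]
such that above each $\fq\in Q$ there is a prime $\fP(\fq)$ of $E$ with $\ev_{\fP(\fq)}(c_0,\Phi_{c_0}y_0)\neq0$. Let $W$ be the space given by Lemma \ref{lem:many}. We apply Lemma \ref{lem:CW} to the polynomials $w\mapsto f_j(c_0+w,y)$, where $y$ runs through a basis of $Z(0)$. This gives a non-zero $w\in W$ such that
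\begin{equation}\label{eq:invisible}
f_j(c_0+tw,\cdot)=f_j(c_0,\cdot)\qquad\text{for all $j$ and all }t\in\F_p.
\end{equation}
Pick $\fq\in S(w)\subseteq Q$, and consider
\[
e(t)=\ev_{\fP(\fq)}\bigl(c_0+tw,\ \Phi_{c_0+tw}\,y_0\bigr).
\]
This is a polynomial in $t$ of degree at most $p-2$, and $e(0)\neq0$. It therefore cannot vanish at all the $p-1$ elements of $\F_p^\times$. Choose $t\neq0$ with $e(t)\neq0$, and put $c=c_0+tw$.

As $S(c_0)$ and $S(w)$ are disjoint, $S(c)$ is their union, and $c$ is admissible. By \eqref{eq:cutout} and \eqref{eq:invisible} we have $Y(c)\subseteq Y(c_0)$. Finally $y_0\notin Y(c)$, because $\fq\in S(c)$ and $e(t)\neq0$. This is the required contradiction.
\end{proof}

We can now describe the units. Observe that $\unit{L_c}[N_G]$ is torsion-free, since $L_c$ is totally real and $N_G(-1)=-1$.

\begin{theorem}\label{thm:units}
Let $c$ be an admissible cocycle with $\Sel(c)=0$. Put $L=L_c$ and $V=\unit{L}[N_G]$. Then
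\[
\unit{L}=\unit{F}\times V,
\]
and $H$ acts through $\omega$ on $V/I_GV=\widehat H^{-1}(G,\unit{L})$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:split}, it suffices to show that $(V/V^p)^\omega\to\widehat H^{-1}(G,\unit{L})$ is injective, where we now write $V$ multiplicatively.

Put $K=L^H$, and let $\cT$ be the norm one torus of $K/E$. We have $K\otimes_EF=L$, so $\cT(F)$ is the kernel of $N_G$ on $L^\times$, and $\Gal(F/E)$ acts on it as $H$. By \eqref{eq:D}, the character group of $\cT$ is $\Z[\zeta]$, with $g\in\Gamma$ acting by $\zeta^x\mapsto\zeta^{\omega(g)x+c(g)}$. Modulo $p$ we may put $\zeta=\exp(T)$. The character group then becomes $\F_p[T]/(T^{p-1})$, with the action $f(T)\mapsto\exp(c(g)T)f(\omega(g)T)$. Taking the basis dual to $1,T,\dots,T^{p-2}$, we find
\[
\cT[p]\otimes\omega^{-1}\cong B_c.
\]
An element of $\cT(F)$ whose $p$-th power is a unit is itself a unit. So Kummer theory gives an injection
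\begin{equation}\label{eq:kummer}
(V/V^p)^\omega\hookrightarrow H^1(F,\cT[p])^\omega\cong H^1(E,B_c),
\end{equation}
where the isomorphism holds because $[F:E]$ is prime to $p$.

Let $v\in V$ represent an element of $(V/V^p)^\omega$ with trivial image in $\widehat H^{-1}(G,\unit{L})$, and let $z$ be its image under \eqref{eq:kummer}. The extension of $L(\mu_p)$ generated by the $p$-th roots of the conjugates of $v$ is unramified outside $p$. Hence $z$ is unramified outside $\Sigma\cup S(c)$.

Now let $\fQ$ be a prime of $L$ above $S(c)$, and let $\mathfrak r$ be the prime of $F$ below it. Then $\fQ$ is totally ramified over $F$, so $\rho$ acts trivially on $\rint{L}/\fQ$. We have $v=\rho(\eta)/\eta$ for some unit $\eta$, and therefore $v\equiv1\pmod\fQ$. Since $\fQ\nmid p$, the principal units of $L_\fQ$ and of $F_{\mathfrak r}$ are uniquely $p$-divisible. So $v$ has a $p$-th root among the principal units of $L_\fQ$, and the norm of this root to $F_{\mathfrak r}$ is $1$. Thus $v$ is a $p$-th power in $\cT(F_{\mathfrak r})$, and $z$ is trivial over $F_{\mathfrak r}$. As $F/E$ is Galois of degree prime to $p$, the class $z$ is already trivial over the corresponding completion of $E$.

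We have shown that $z\in\Sel(c)=0$. By the injectivity of \eqref{eq:kummer}, $v\in V^p$.
\end{proof}

\section{Class number quotient}\label{sec:quotient}
We now compute the quotient for the fields constructed in the previous section.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $m\geq2$ be a divisor of $p-1$. There are infinitely many pairs $K,K'$ of totally real arithmetically equivalent fields of degree $2mp$, with solvable normal closure, such that
\[
\frac{h_{K'}}{h_K}=p^{(p-1)(m-1)}.
\]
\end{theorem}
\begin{proof}
Let $c$, $L$ and $V$ be as in Theorem \ref{thm:units}, and put $K=L^H$ and $K'=L^{H'}$. These fields are totally real of degree $2mp$. Their normal closure is solvable, because $k/\Q$ is quadratic and $D$ is solvable. Every prime of $S(c)$ ramifies in $K/k$, so Proposition \ref{prop:selmer} provides infinitely many non-isomorphic fields $K$. Lemma \ref{lem:relation} and the Artin formalism give $\zeta_K\zeta_{E'}=\zeta_{K'}\zeta_E$. Since $E\cong E'$, the fields $K$ and $K'$ are arithmetically equivalent.

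We map $\unit{L}$ to $\R^{[L:\Q]}$ by the logarithmic embedding, and we use the standard inner product, which is $D$-invariant. For a subgroup $A\subseteq\unit{L}$, let $\vol(A)$ be the covolume of the image of $A$ in the subspace that it spans. For a subfield $M\subseteq L$ of degree $n$ we have
\[
\vol(\unit{M})=\sqrt n\,[L:M]^{(n-1)/2}R_M.
\]
In particular $\vol(\unit{E})=\vol(\unit{E'})$. Taking invariants in Theorem \ref{thm:units} gives
\[
\unit{K}=\unit{E}\times V^H\qquad\text{and}\qquad\unit{K'}=\unit{E'}\times V^{H'}.
\]
Both decompositions are orthogonal, because the $G$-invariants are orthogonal to the kernel of $N_G$. Moreover $V^H=\gamma V^{H'}$, by Theorem \ref{thm:units} and Proposition \ref{prop:gamma}. Using \eqref{eq:hR} we obtain
\begin{equation}\label{eq:volumes}
\frac{h_{K'}}{h_K}=\frac{R_K}{R_{K'}}=\frac{\vol(V^H)}{\vol(V^{H'})}=\frac{\vol(\gamma V^{H'})}{\vol(V^{H'})}.
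\end{equation}

The adjoint of $\gamma$ is $\bar\gamma$, and $\varepsilon$ is an orthogonal projection which commutes with $D$. By \eqref{eq:gauss}, the last quotient in \eqref{eq:volumes} is $p^{\nu/2}$, where $\nu$ is the dimension of $(1-\varepsilon)(V^{H'}\otimes\R)$. The rank of $V^{H'}$ is $[K':\Q]-[E':\Q]=2m(p-1)$. The rank of $V^{H'C}$ is $[L^{H'C}:\Q]-[k:\Q]=2(p-1)$. Hence $\nu=2(p-1)(m-1)$, and the theorem follows.
\end{proof}

\begin{remark}
No hypothesis on the class group of $F$ has been used. Its $p$-part enters only through the constants $N_0$ and $\dim Z(0)$, that is, through the number of primes which are allowed to ramify in $L/F$.
\end{remark}

\section{Bounds in terms of the degree}\label{sec:bounds}
In this section we show that Theorem \ref{thm:main} is close to optimal, both for the size of the quotient and for the degree. We start with the upper bound. It uses the maps between unit groups considered by Perlis \cite{Pe2}, combined with complex coefficients of absolute value $1$.

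\begin{proposition}\label{prop:upper}
Let $K$ and $K'$ be arithmetically equivalent fields of degree $n$ and unit rank $r\geq1$. Then
\[
\frac{h_{K'}}{h_K}\leq\Bigl(\frac{n^2}{r}\Bigr)^{r/2}.
\]
\end{proposition}
\begin{proof}
Let $N\subseteq\mathbb C$ be the common normal closure, with Galois group $\mathcal G$ over $\Q$. Let $X$ and $X'$ be the sets of embeddings of $K$ and $K'$ into $N$. Arithmetic equivalence means that $\Q[X]\cong\Q[X']$ as $\mathcal G$-modules. Let $\Lambda\subseteq\R^X$ be the image of $\unit{K}$ under $\eta\mapsto(\log|x(\eta)|)_{x\in X}$, and define $\Lambda'\subseteq\R^{X'}$ in the same way. The covolume of $\Lambda$ in its span is $R_K$ times a constant which depends only on the signature. So the quotient of the covolumes of $\Lambda$ and $\Lambda'$ is $R_K/R_{K'}$.

For each orbit $o$ of $\mathcal G$ on $X\times X'$, let $A_o$ be its incidence matrix, with rows indexed by $X$. If $\eta'\in\unit{K'}$, then by Galois theory there is a unit $\eta$ of $K$ such that
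\[
x(\eta)=\prod_{x'\,:\,(x,x')\in o}x'(\eta')\qquad\text{for all }x\in X.
\]
Hence $A_o\Lambda'\subseteq\Lambda$. For complex numbers $z=(z_o)$ put $A(z)=\sum_oz_oA_o$. Let $P(z)$ be the determinant of
\[
A(z)\colon\Lambda'\otimes\mathbb C\longrightarrow\Lambda\otimes\mathbb C
\]
with respect to $\Z$-bases of the two lattices. Then $P$ is a polynomial with integer coefficients. The matrices $A_o$ span $\Hom_{\mathcal G}(\Q[X'],\Q[X])$, so $A(z)$ is invertible for some $z$, and $P\neq0$. By Parseval's identity, the mean of $|P|^2$ on the torus $|z_o|=1$ is at least $1$. So there is a point $z$ of this torus with $|P(z)|\geq1$.

All the $n^2$ entries of $A(z)$ have absolute value $1$. In orthonormal bases of $\Lambda'\otimes\R$ and $\Lambda\otimes\R$, the map $A(z)$ is therefore given by an $r\times r$ matrix of Hilbert--Schmidt norm at most $n$. By Hadamard's inequality and the inequality of arithmetic and geometric means, its determinant has absolute value at most $(n^2/r)^{r/2}$. On the other hand, this determinant is $\pm P(z)R_K/R_{K'}$. We conclude by \eqref{eq:hR}.
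\end{proof}

\begin{theorem}\label{thm:size}
For every $n$ we have $\max\cS_n\leq n^{n/2}$, and for infinitely many $n$ we have
\[
\max\cS_n\geq\Bigl(\frac{n}{15\log n}\Bigr)^{n/2}.
\]
In particular $\displaystyle\limsup_{n\to\infty}\frac{\log\max\cS_n}{n\log n}=\frac12$.
\end{theorem}
\begin{proof}
Fields of degree at most $2$ are normal, so $\cS_1=\cS_2=\{1\}$. For $n\geq3$ the unit rank satisfies $1\leq r<n$, and the function $r\mapsto(n^2/r)^{r/2}$ is increasing on $[1,n]$. The upper bound thus follows from Proposition \ref{prop:upper}.

For the lower bound let $m$ be a large integer. By the Siegel--Walfisz theorem there is a prime $p\equiv1\pmod m$ with $e^m\leq p\leq2e^m$. Put $n=2mp$. By Theorem \ref{thm:main}, the set $\cS_n$ contains
\[
p^{(p-1)(m-1)}=p^{n/2}\,p^{-(p+m-1)}.
\]
For large $m$ we have $(p+m-1)\log p\leq(p+m)(m+1)\leq n$, so this number is at least $(p/e^2)^{n/2}$. Finally $p=n/(2m)\geq n/(2\log n)$, and $2e^2<15$.
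\end{proof}

We end with the least degree in which a given prime occurs. We use three known results on arithmetically equivalent fields $K,K'$ of degree $n$, whose normal closure has Galois group $\mathcal G$.
\begin{itemize}
\item If $p\nmid|\mathcal G|$, then the $p$-class groups of $K$ and $K'$ are isomorphic (Perlis \cite{Pe2}).
\item If $p$ is odd and the $p$-class numbers differ, then $n\geq2p+2$ (de Smit \cite{dS2}).
\item If $\mathcal G$ is solvable and $K\not\cong K'$, then $n$ has at least three prime factors, counted with multiplicity (de Smit and Lenstra \cite{dSL}).
\end{itemize}

\begin{corollary}\label{cor:degree}
For every odd prime $p$ we have $2p+2\leq d(p)\leq d_{\mathrm{sol}}(p)\leq 4p$. If $p+1$ is not a power of $2$, then $d_{\mathrm{sol}}(p)=4p$.
\end{corollary}
\begin{proof}
The first inequality is de Smit's theorem, and the last one is Theorem \ref{thm:main} with $m=2$. Suppose that $K,K'$ have distinct $p$-class numbers, that $\mathcal G$ is solvable and that $n<4p$. We must show that $p+1$ is a power of $2$. By the results just quoted, $p$ divides $|\mathcal G|$, and $n$ is none of $p$, $2p$, $3p$. So $p\nmid n$.

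Let $X$ and $X'$ be as in the proof of Proposition \ref{prop:upper}. We claim that $X$ is imprimitive. Otherwise a minimal normal subgroup $A$ of the solvable group $\mathcal G$ acts regularly on $X$. It then acts regularly on $X'$ as well, since the two permutation characters agree. The stabilizers of a point of $X$ and of a point of $X'$ are thus complements of $A$. In a primitive solvable group all such complements are conjugate, so $K\cong K'$, which is false.

Therefore $\mathcal G$ embeds in an iterated wreath product of at least two primitive solvable groups, whose degrees are greater than $1$ and have product $n$. One of these groups has order divisible by $p$. It is an affine group of prime power degree $\ell^j\leq n/2<2p$, and $\ell\neq p$ because $p\nmid n$. So $p$ divides $|\mathrm{GL}_j(\F_\ell)|$, and hence it divides $\ell^i-1$ for some $1\leq i\leq j$. As $\ell^i<2p$, we get $\ell^i=p+1$. This number is even, so $\ell=2$.
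\end{proof}

\begin{remark}
By \cite{dS2}, a pair of degree $2p+2$ with distinct $p$-class numbers has Galois group $\mathrm{GL}_2(\F_p)$ modulo the square scalars. This group has no non-trivial normal $p$-subgroup, so there is no analogue of the cocycle $c$ that could be varied. For this reason our method does not decide whether $d(p)=2p+2$ for all odd $p$.
\end{remark}

\end{document}
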